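\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{reptheorem}[1]{\renewcommand{\repname}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\PM}{PM}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\diag}{diag}
\newcommand{\SUB}{\mathrm{SUBMOD}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
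\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ln}{\mathcal L_n}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title[Principal minors and submodular flags]{Principal Minors of Positive Semidefinite Matrices and Submodular Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Al Ahmadieh, Rinc\'on, Vinzant and Yu identified the tropicalized principal minors of positive definite matrices with the submodular part of the tropical flag variety. We extend this to all positive semidefinite matrices, proving their conjecture on singular matrices and the two closure identities they left open. We then prove a version that holds before tropicalizing, with errors of optimal order. In logarithmic coordinates, every submodular flag is within $O(n^2)$ of the principal minors of a positive definite $n\times n$ matrix, every such matrix is within $O(n^3)$ of a submodular flag, and both orders are attained. We also show that realizability can be tested on $s\ge2$ consecutive layers of the cube exactly when $s\ge n-3$.
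\end{abstract}

\maketitle

\section{Introduction}

Let $[n]=\{1,\dots,n\}$. We write $A(T,S)$ for the minor of a matrix $A$ on the rows $T$ and the columns $S$, and $A_S=A(S,S)$ for a principal minor, with $A_\varnothing=1$. Positive semidefinite matrices are always real symmetric or Hermitian. They satisfy Koteljanskii's inequality $A_{S\cap T}A_{S\cup T}\le A_SA_T$, so the function $S\mapsto\log A_S$ is submodular.

Al Ahmadieh, Rinc\'on, Vinzant and Yu \cite[Theorem 4.1]{ARVY} determined what else is visible tropically. If $\PM_n^+$ is the set of principal minor vectors of positive definite matrices, then
\begin{equation}\label{eq:old}
\trop(\cone(\PM_n^+))=\trop(\Gr(n,2n))\cap\Ln=\trop(\Fl(n))\cap\SUB_n .
\end{equation}
Here $\Fl(n)$ is the affine flag variety, $\SUB_n$ is the submodular cone, and $\Ln\cong\R^{2^{[n]}}$ is a linear space recalled in Section~\ref{sec:background}. The proof requires all minors to be nonzero. For the set $\PM_n^{\succeq0}$ coming from positive semidefinite matrices, they obtain the closure of \eqref{eq:old} in $(\R\cup\{-\infty\})^{2^{[n]}}$. They leave open whether the closure commutes with either intersection \cite[Section 5.2]{ARVY}, and they conjecture a singular version of their key lemma \cite[Conjecture 7.9]{ARVY}. We prove the conjecture in Corollary~\ref{cor:conj}, and we establish both identities.

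\begin{reptheorem}{thm:PSD}
In the real symmetric case and in the Hermitian case,
\[
\trop(\cone(\PM_n^{\succeq0}))=\overline{\trop(\Gr(n,2n))}\cap\overline{\Ln}=\overline{\trop(\Fl(n))}\cap\overline{\SUB_n}.
\]
\end{reptheorem}

The underlying statement, Theorem~\ref{thm:anyfield}, holds over any valued field whose residue field has at least $4^n$ elements, and an exponential bound is necessary. For the trivial valuation on an infinite field, it amounts to Borz\`i's theorem that a matroid quotient is realizable exactly when its Higgs major is \cite{Borzi}.

Tropicalization decides which ratios of products of principal minors are bounded \cite{BK}, but it does not see the bounds themselves, which are studied in \cite{HJ,BB}. It is therefore natural to ask how accurate \eqref{eq:old} is for an individual matrix. Over $\R$ or over $\C$, consider the sets
\begin{align*}
\cA_n&=\{(\log A_S)_S: A \text{ is positive definite of size } n\},\\
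\cF_n&=\{(\log|p_S|^2)_S: p\in\Fl(n),\ p_\varnothing=1,\ \text{all } p_S\ne0\}\cap\SUB_n,
\end{align*}
and let $d(X,Y)=\sup_{x\in X}\inf_{y\in Y}\|x-y\|_\infty$. We find both one-sided distances up to constant factors.

\begin{reptheorem}{thm:distance}
Over $\R$ and over $\C$, we have $d(\cF_n,\cA_n)=\Theta(n^2)$ and $d(\cA_n,\cF_n)=\Theta(n^3)$.
\end{reptheorem}

A third question, raised after \cite[Theorem 4.1]{ARVY}, is whether a submodular function lies in \eqref{eq:old} as soon as each pair of adjacent layers is realizable. The analogue for Dressians is true \cite{BEZ}. The next result shows that the answer is yes for $n\le5$ and no for $n\ge6$, the case $n\le 3$ being trivial.

\begin{reptheorem}{thm:layers}
Let $n\ge4$ and $2\le s\le n+1$. Realizability on every $s$ consecutive layers forces a submodular function to lie in \eqref{eq:old} if and only if $s\ge n-3$.
\end{reptheorem}

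Our main tool attaches a unitriangular matrix to each ordering of $[n]$. Adjacent orderings differ by an elementary matrix, and submodularity bounds its entry by $1$. When no minor vanishes, the formula for this entry is the Chamber Ansatz of Berenstein, Fomin and Zelevinsky \cite{BFZ}, and its link with submodularity is familiar from the work of Kamnitzer \cite{Kam} and of Goncharov and Shen \cite{GS} on Mirkovi\'c--Vilonen cycles. We adapt it to arbitrary patterns of vanishing minors and to archimedean absolute values.

\begin{example}\label{ex:vandermonde}
Let $z_1,\dots,z_n\in[-\frac12,\frac12]$ be distinct. The Vandermonde determinants $p_S=\prod_{i<j\in S}(z_j-z_i)$ are the coordinates of a flag. Since $|z_i-z_j|\le1$, they give a point of $\cF_n$. The Cauchy matrix $A=(1/(1-z_iz_j))_{i,j}$ has principal minors
\[
A_S=p_S^2\prod_{i,j\in S}(1-z_iz_j)^{-1},
\]
so it is positive definite and lies at distance $O(n^2)$ from this point. We will see that, for suitable $z_i$, no positive definite matrix is at distance $o(n^2)$.
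\end{example}

\subsection*{Organization}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:flags} compares flags and Grassmannians over valued fields when coordinates may vanish, and Section~\ref{sec:PSD} applies this to positive semidefinite matrices. The two distances are estimated in Section~\ref{sec:distance}, and consecutive layers are treated in Section~\ref{sec:layers}. Section~\ref{sec:proof} contains the proof of the technical lemma on which Sections~\ref{sec:flags}--\ref{sec:distance} rest.

\section{Definitions and Background}\label{sec:background}

\subsection{Absolute values and tropicalization}
The letter $K$ denotes $\R$, $\C$, or a field with a nonarchimedean valuation. In the last case $\nu$ is the negative of the valuation, $\Gamma\subset\R$ is the value group, $\Bbbk$ is the residue field, and $|x|=e^{\nu(x)}$. The norm $\|\cdot\|$ on $K^r$ is the Euclidean norm over $\R$ and $\C$, and the maximum norm otherwise. We abbreviate $S\cup\{i\}$ to $Si$.

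Tropicalization does not depend on the real closed valued extension of $\R$ used to compute it \cite{JSY}. We use the field $\cR$ of real Hahn series in $t$ with real exponents, so $\nu(t)=-1$, and we let $\cK$ be $\cR$ or $\cC=\cR(\ii)$. For a variety, $\trop$ is the closure in $\R^r$ of the image under $\nu$ of its $\cK$-points with nonzero coordinates. A bar denotes closure in $(\R\cup\{-\infty\})^r$. For $X\subset\cR^r_{\ge0}$, we write $\cone(X)$ for the set of positive multiples of points of $X$. As in \cite{ARVY}, the tropicalization of $\cone(\PM_n^{\succeq0})$ is $\overline{\nu(\cone(\PM_n^{\succeq0}))}$. We need the following fact \cite[Lemma 5.2]{ARVY}, which rests on \cite[Theorem 6.9]{JSY}:
\begin{equation}\label{eq:closure}
\overline{\nu(X)}=\nu(\overline X)\qquad\text{for every semialgebraic } X\subset\cR_{>0}^r .
\end{equation}

\subsection{Flags, Grassmannians and submodularity}
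A function $F:2^{[n]}\to\R\cup\{-\infty\}$ is {\bf submodular} if $F(S\cap T)+F(S\cup T)\le F(S)+F(T)$ for all $S,T$. The finite submodular functions form the cone $\SUB_n$, and for them it suffices to check the pairs $Si,Sj$. A vector $p\in K^{2^{[n]}}$ is {\bf log-submodular} if $S\mapsto\log|p_S|$ is submodular.

The $k$th {\bf layer} of $p$ is $(p_S)_{|S|=k}$. The {\bf affine flag variety} $\Fl_K(n)$ consists of all $p$ whose nonzero layers are Pl\"ucker vectors of nested subspaces of $K^n$. We write $\Gr_K(n,2n)$ for the set of vectors of maximal minors of $n\times2n$ matrices. Over $\R$ and $\C$ both sets are closed, since Grassmannians and complete flag manifolds are compact.

The {\bf multisymmetric lift} of $F$ is the function $\hat F(J)=F(J\cap[n])$ on $\binom{[2n]}n$. The lifts of finite functions form the linear space $\Ln$, and we identify $F$ with $\hat F$. By \cite[Proposition 2.3]{ARVY}, which allows the value $-\infty$, if $\hat F$ satisfies the tropical Pl\"ucker relations then $F$ is submodular.

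\subsection{The closed cone of principal minors}
For $P\in\Gr_K(n,2n)$ and $S\subset[n]$, put
\[
g_P(S)=\big\|(P_J)_{J\cap[n]=S}\big\|.
\]
For a $b\times n$ matrix $B$ of rank $b$ and an integer $0\le a\le b$, put
\[
g_{B,a}(S)=\big\|(B(T,S))_{[a]\subset T\subset[b],\ |T|=|S|}\big\|,
\]
which is zero if there is no such $T$. Then $g_{B,a}$ has the form $g_P$: pad $B$ with $n-b$ zero rows and append the matrix $\diag(0,\dots,0,1,\dots,1)$ with $a$ zeros. For nonarchimedean $K$ and invertible $B$, the function $-\log g_{B,0}$ is El Maazouz's entropy vector of a lattice \cite{ElM}.

\begin{lemma}\label{lem:cone}
Over $\R$ or $\C$, the closure $\cP_n$ of $\cone(\PM_n^+)$ equals $\{g_P^2:P\in\Gr(n,2n)\}$. Its points with $\varnothing$-coordinate $1$ form the set $\PM_n^{\succeq0}$.
\end{lemma}

\begin{proof}
Let $P$ come from a matrix $(B\ C)$ with square blocks, so that $g_P(\varnothing)=|\det C|$. If $C$ is invertible, the Cauchy--Binet formula gives $g_P(S)^2=|\det C|^2A_S$ for $A=(C^{-1}B)^*(C^{-1}B)$. Every positive semidefinite $A$ arises in this way. The matrices with both blocks invertible are dense, and they give exactly $\cone(\PM_n^+)$. Finally, the map $P\mapsto g_P^2$ is continuous, and it is proper because $\sum_Sg_P(S)^2=\|P\|^2$. So its image is closed.
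\end{proof}

\section{Grassmannians and Flag Varieties with Vanishing Coordinates}\label{sec:flags}

For finite $F$, a valuation with a splitting, and an infinite residue field, the equivalence of (1) and (2) below is \cite[Theorem 3.2]{ARVY}.

\begin{theorem}\label{thm:anyfield}
Let $K$ be a nonarchimedean valued field and let $F:2^{[n]}\to\Gamma\cup\{-\infty\}$. Consider the following conditions.
\begin{enumerate}
\item $\hat F=\nu(P)$ for some $P\in\Gr_K(n,2n)$.
\item $F$ is submodular and $F=\nu(p)$ for some $p\in\Fl_K(n)$.
\item $F=\log g_P$ for some $P\in\Gr_K(n,2n)$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $|\Bbbk|\ge4^n$, the three conditions are equivalent.
\end{theorem}

We need some terminology. A {\bf presentation} of $p\in\Fl_K(n)$ is a triple $(B,a,c)$, with $B$ a $b\times n$ matrix of rank $b$, $0\le a\le b$ and $c\in K^*$, such that
\[
p_S=c\,B([|S|],S)\ \text{ if } a\le|S|\le b,\qquad p_S=0\ \text{ otherwise}.
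\]
Let $E\subset K^b$ be the subspace on which the first $a$ coordinates vanish. For $X\subset[n]$, let $V_X$ be the span of the columns of $B$ indexed by $X$. We call $W_X=V_X\cap E$ a {\bf section}. A set $S$ is {\bf admissible} if its columns are independent and $V_S+E=K^b$. This says that the submatrix on the columns $S$ has rank $|S|$ and that its first $a$ rows are independent, so it is equivalent to $g_{B,a}(S)\ne0$. For $y_1,\dots,y_l\in E$, let $\phi(y_1,\dots,y_l)$ be the determinant of their coordinates $a+1,\dots,a+l$. Finally, put
\[
(\rho,N)=\Big(\tfrac{1+\sqrt5}2,\ n^2\Big)\ \text{ over $\R$ and $\C$},\qquad(\rho,N)=(1,1)\ \text{ for nonarchimedean }K.
\]

\begin{lemma}\label{lem:technical}
Every nonzero log-submodular $p\in\Fl_K(n)$ has a presentation. Each presentation $(B,a,c)$ has the following properties.
\begin{itemize}
\item[(i)] We have $p_S\ne0$ if and only if $S$ is admissible.
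\item[(ii)] There is a lower unitriangular matrix $Q$ such that, for all $S$ and $k=|S|$,
\[
|p_S|\le|c|\,g_{QB,a}(S)\le\rho^{k(n-k)}|p_S|.
\]
If $a=0$ and $B$ is upper triangular with nonzero diagonal, we may take $Q=I$.
\item[(iii)] Let $Y=(y_1,\dots,y_l)$, $y$, $y'$ be independent vectors in $E$. If $\langle Y\rangle$, $\langle Y,y\rangle$, $\langle Y,y'\rangle$ and $\langle Y,y,y'\rangle$ are sections, then
\[
|\phi(Y)\,\phi(Y,y,y')|\le N\,|\phi(Y,y)\,\phi(Y,y')|.
\]
\end{itemize}
\end{lemma}

The proof is given in Section~\ref{sec:proof}.

\begin{proof}[Proof of Theorem~\ref{thm:anyfield}]
$(1)\Rightarrow(2)$. The function $\hat F$ satisfies the tropical Pl\"ucker relations, so $F$ is submodular. Let $P$ come from $(B\ C)$ and put $p_S=P_{S\cup\{n+|S|+1,\dots,2n\}}$. Then $\nu(p)=F$. Let $Z_k$ be the space of row vectors annihilating the last $n-k$ columns of $C$. If the $k$th layer of $p$ is nonzero, these columns are independent, and row operations turn them into the last $n-k$ unit vectors. This shows that the layer is a Pl\"ucker vector of $Z_kB$. The spaces $Z_kB$ are nested, so $p\in\Fl_K(n)$.

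$(2)\Rightarrow(3)$. If $p=0$, take $P=0$. Otherwise $|p_S|=|c|\,g_{QB,a}(S)$ by Lemma~\ref{lem:technical}(ii), and the right side has the form $g_P(S)$.

$(3)\Rightarrow(1)$. Let $P$ come from $(B\ C)$, and let $P'$ come from $(B\ CU)$, where $U$ is an $n\times n$ matrix over the valuation ring. For $|S|+|T|=n$,
\[
P'_{S\cup(n+T)}=\sum_{T'}P_{S\cup(n+T')}\,U(T',T).
\]
This vanishes if $g_P(S)=0$. Otherwise, divide by a coefficient of absolute value $g_P(S)$ and reduce to $\Bbbk$. The result is a polynomial of degree at most one in each entry of $U$. It is nonzero, since different $T'$ contribute different monomials. There are at most $\binom{2n}n<4^n$ such polynomials, so their product has degree less than $|\Bbbk|$ in each variable. Hence it is nonzero at some matrix over $\Bbbk$. Any lift $U$ of that matrix gives $\nu(P')=\hat F$.
\end{proof}

The next statement is \cite[Conjecture 7.9]{ARVY}.

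\begin{corollary}\label{cor:conj}
Let $B$ be an upper triangular $n\times n$ matrix of rank $r$ over a nonarchimedean valued field, with $B([r],[r])\ne0$. If $S\mapsto\nu(B([|S|],S))$ is submodular, then $\nu(B([|S|],S))\ge\nu(B(T,S))$ whenever $|T|=|S|$.
\end{corollary}

\begin{proof}
The top left $r\times r$ block is invertible and the block below it is zero. Since the rank is $r$, the last $n-r$ rows vanish. The first $r$ rows, with $a=0$ and $c=1$, present the vector $p_S=B([|S|],S)$. Apply Lemma~\ref{lem:technical}(ii) with $Q=I$ and $\rho=1$.
\end{proof}

\section{Tropicalizing principal minors of positive semidefinite matrices}\label{sec:PSD}

\begin{theorem}\label{thm:PSD}
Let $\cK=\cR$ or $\cC$, and let $\cT$ be the set of functions satisfying the equivalent conditions of Theorem~\ref{thm:anyfield} over $\cK$. Then
\[
\cT=\trop(\cone(\PM_n^{\succeq0}(\cK)))=\overline{\trop(\Gr_\cK(n,2n))}\cap\overline{\Ln}=\overline{\trop(\Fl_\cK(n))}\cap\overline{\SUB_n}.
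\]
Moreover, $\nu(\PM_n^{\succeq0}(\cK))=\{F\in\cT:F(\varnothing)=0\}$.
\end{theorem}

\begin{proof}
By the Tarski--Seidenberg principle, Lemma~\ref{lem:cone} holds over $\cK$ if $g_P(S)^2$ is read as $\sum_{J\cap[n]=S}P_J\overline{P_J}$. The terms are nonnegative, so $\nu$ of this sum is $2\max_J\nu(P_J)$. By condition (3), we get $\nu(\cP_n)=2\cT$. The automorphism $t\mapsto t^2$ of $\cK$ shows that $2\cT=\cT$. Together with the second part of Lemma~\ref{lem:cone}, this proves the last assertion. By \eqref{eq:closure},
\begin{equation}\label{eq:T}
\overline{\nu(\cone(\PM_n^+))}=\nu(\cP_n)=\cT.
\end{equation}
Since $\cone(\PM_n^+)\subset\cone(\PM_n^{\succeq0})\subset\cP_n$, the first equality follows.

By \eqref{eq:T}, the finite members of $\cT$ are dense in $\cT$. They satisfy (1) and (2), so $\cT$ is contained in both intersections.

For the converse, let $X$ be $\Gr_\cK(n,2n)$ or $\Fl_\cK(n)$, let $X^\circ$ be its subset with nonzero coordinates, and let $\mu(x)=(x_i\overline{x_i})_i$. The set $\mu(X)$ is closed: over $\R$ and $\C$ this follows from properness of $\mu$, and it transfers to $\cK$. Applying \eqref{eq:closure} to $\mu(X^\circ)$ gives $\overline{\trop(X)}\subset\nu(X)$. Also, every point of $\overline{\Ln}$ is a multisymmetric lift, and every point of $\overline{\SUB_n}$ is submodular. So a point of the first intersection satisfies (1), and a point of the second satisfies (2).
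\end{proof}

\section{The distance between principal minors and submodular flags}\label{sec:distance}

\begin{theorem}\label{thm:distance}
Let $K=\R$ or $\C$. There is an absolute constant $c_0>0$ such that, for all sufficiently large $n$,
\[
c_0n^2\le d(\cF_n,\cA_n)\le n^2/4\qquad\text{and}\qquad c_0n^3\le d(\cA_n,\cF_n)\le6n^3+12n.
\]
The upper bounds hold for every $n$.
\end{theorem}

We have not tried to optimize the constants.

\subsection{Upper bounds}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:distance}]
Let $p$ give a point of $\cF_n$. A presentation of $p$ has $a=0$, $b=n$ and $c=1$. With $Q$ as in Lemma~\ref{lem:technical}(ii), the matrix $A=(QB)^*(QB)$ is positive definite, and $A_S=g_{QB,0}(S)^2$. Since $\rho^2<e$, for $|S|=k$ we have
\[
0\le\log A_S-\log|p_S|^2\le k(n-k)\le n^2/4 .
\]

Conversely, let $A=B^*B$ be positive definite, with $B$ square. Let $U$ have independent standard Gaussian entries in $K$, normalized by $\mathbb E|U_{ij}|^2=1$. For $|S|=k$, put
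\[
p_S=(UB)([k],S)/\sqrt{k!}\qquad\text{and}\qquad \xi_S=|p_S|^2/A_S .
\]
By orthogonal or unitary invariance, $\xi_S$ is distributed as $|\det G|^2/k!$ for a Gaussian $k\times k$ matrix $G$. Gram--Schmidt orthogonalization writes this as a product of $k$ independent factors, each an average of squares of standard real Gaussians. Such a Gaussian $\gamma$ has $\mathbb E|\gamma|^{-1/2}<2$. By convexity of $x^{-1/4}$, we obtain
\[
\mathbb E\,\xi_S=1\qquad\text{and}\qquad\mathbb E\,\xi_S^{-1/4}\le2^n .
\]
By Markov's inequality, each of the events $\xi_S>2^{8n+8}$ and $\xi_S<2^{-8n-8}$ has probability at most $2^{-n-2}$. So some $U$ gives $|\log\xi_S|\le12n$ for all $S$.

The function $\log A_S$ is submodular. Hence $\log|p_S|^2$ violates the inequality for a pair $Si,Sj$ by at most $48n$. Rescale the layers of $p$ so as to add $24nk(n-k)$ to $\log|p_S|^2$. This term has second difference $-48n$ in $k$, so the result lies in $\cF_n$. Its distance from $(\log A_S)_S$ is at most $6n^3+12n$.
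\end{proof}

\subsection{The quadratic lower bound}
Summing principal minors over the subsets of a fixed block preserves log-submodularity. We show that this fails badly for Example~\ref{ex:vandermonde}.

\begin{proof}[Proof that $d(\cF_n,\cA_n)\ge c_0n^2$]
Let $L\ge4$ be an integer, $\eta=2e^{1-L}$ and $m=\lfloor n/3\rfloor$. Implied constants below are absolute. Take disjoint sets $X,Y,Z\subset[n]$ of size $m$. Choose distinct $z_i\in[-\frac12,\frac12]$ that are within $\eta$ of $-\frac12$ on $X$, within $\eta$ of $\frac12$ on $Z$, and equal to $\eta/m,2\eta/m,\dots,\eta$ on $Y$. Let
\[
F(S)=\sum_{i<j\in S}\log|z_i-z_j|^2,\qquad H(\lambda)=\max_{S\subset Y}\big(F(S)+\lambda|S|\big),\qquad\alpha=m\log4.
\]
Then $F\in\cF_n$. Since $F\le0$, we have $H(-\alpha)=H(0)=0$. The product of the distances from the $j$th point of $Y$ to the other points of $Y$ is
\[
(\eta/m)^{m-1}(j-1)!\,(m-j)!\ge(\eta/2)^{m-1}\,m!/m^m\ge(\eta/2e)^{m-1}.
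\]
So $F(Y)\ge-Lm^2$, and $H(2L\alpha)\ge F(Y)+2L\alpha m\ge Lm^2$. Put $\Delta(\lambda)=H(\lambda)-2H(\lambda-\alpha)+H(\lambda-2\alpha)$. Then $H(2L\alpha)=\sum_{j=1}^{2L}(2L+1-j)\Delta(j\alpha)$. Hence there is a $\lambda$ with
\[
\Delta(\lambda)\ge m^2/(2L+1).
\]

Suppose that $A$ is positive definite and $|\log A_S-F(S)|\le D$ for all $S$. Form $A'$ by adding $e^{-\lambda}$ to the diagonal entries indexed by $Y$. Let $U$ be the union of $r\in\{0,1,2\}$ of the sets $X,Z$. For $S\subset Y$,
\[
F(U\cup S)=F(U\cap X)+F(U\cap Z)+F(S)-r\alpha|S|+O(\eta m^2).
\]
We have $A'_{U\cup Y}=e^{-\lambda m}\sum_{S\subset Y}e^{\lambda|S|}A_{U\cup S}$, and this sum has $2^m$ positive terms. Therefore
\[
\log A'_{U\cup Y}=-\lambda m+F(U\cap X)+F(U\cap Z)+H(\lambda-r\alpha)+O(D+m+\eta m^2).
\]
Koteljanskii's inequality $A'_YA'_{X\cup Y\cup Z}\le A'_{X\cup Y}A'_{Y\cup Z}$ now gives
\[
m^2/(2L+1)\le\Delta(\lambda)\le O(D+m+e^{-L}m^2).
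\]
Taking $L$ to be a large absolute constant yields $D\ge c_0n^2$ for large $n$.
\end{proof}

\subsection{The cubic lower bound}
We construct $O(m)$ vectors whose sections include exponentially fine nets in many pencils of subspaces. Any flag is nearly non-transverse to some member of each net. By Lemma~\ref{lem:technical}(iii), this forces concavity of order $m$ on $m$ consecutive layers.

Let $n\ge60$, and let $m$ be the largest even integer with $20(m+1)\le n$. Let $K$ be $\R$, $\C$, or $\Q_\ell$ for an odd prime $\ell\le2^m$. Let $(c_l)_{l\in\Lambda}$ list each of the numbers $\pm2^{-j}$, $0\le j\le m$, twice. If $K=\C$, also list each $\pm\ii2^{-j}$ twice. The set $\Sigma$ of subset sums of this list satisfies $\Sigma=-\Sigma$ and contains all integer multiples of $2^{-m}$ in $[-1,1]$. Every $x\in K$ with $|x|\le1$ is within $\delta$ of $\Sigma$, where $\delta=2^{-m}$ over $\R$ and $\C$, and $\delta=|\ell|<1$ over $\Q_\ell$.

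Let $V$ have a basis consisting of $h$ and the vectors $e_\iota$ for $\iota\in[m]\sqcup\Lambda$. Put $E=\langle e_1,\dots,e_m\rangle$ and $z=\sum_{l\in\Lambda}c_le_l$. Choose $x^1,\dots,x^{m/2}\in E$ with coordinates in $\Sigma$ such that all maximal minors of their coordinate matrix are nonzero. For instance, reduce a Vandermonde matrix modulo a prime between $m$ and $2m$, and multiply it by $2^{-m}$. Our configuration consists of the vectors
\[
h,\qquad e_\iota,\ \ e_\iota-h\ \ (\iota\in[m]\sqcup\Lambda),\qquad z,\qquad z+e_j\ \ (j\in[m]),\qquad z+x^s\ \ (s\in[m/2]).
\]
If $K=\C$, we add $y=e_{l_1}+\ii e_{l_2}-\ii e_{l_3}-e_{l_4}$, where $l_1,\dots,l_4$ are distinct and $(c_{l_1},\dots,c_{l_4})=(1,\ii,1,-\ii)$. There are at most $20(m+1)$ vectors. Add zero vectors to obtain $v_1,\dots,v_n$.

The next lemma is a rigidity argument in the style of von Staudt.

\begin{lemma}\label{lem:rigid}
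Every configuration in $V$ with the same matroid as $v_1,\dots,v_n$ is obtained from it by a linear isomorphism, rescaling of the vectors, and possibly complex conjugation when $K=\C$.
\end{lemma}

\begin{proof}
The triples $\{h,e_\iota,e_\iota-h\}$ are circuits, so we may normalize the second configuration to agree with the first on all these vectors. The matroid determines the support of each remaining vector $v$, so $v_h=0$. It also determines which sums $\sum_{\iota\in U}v_\iota$ vanish. Indeed, the hyperplane $v_h+\sum_{\iota\in U}v_\iota=0$ is spanned by the $e_\iota-h$ with $\iota\in U$ and the $e_\iota$ with $\iota\notin U$.

Let $z'$ be the counterpart of $z$. Consider the vanishing sums of the forms $c+(-c)$ and $c+c+(-2c)$. They show that, after scaling, $z'_l=c_l$ when $c_l$ is rational, and $z'_l=\theta c_l/\ii$ when $c_l$ is imaginary, for a single $\theta\ne0$.

If $K=\C$, the counterpart $y'$ of $y$ satisfies $y'_{l_1}+y'_{l_4}=y'_{l_2}+y'_{l_3}=0$. It is proportional to $z'$ on $\{l_1,l_2\}$ and on $\{l_3,l_4\}$, because the two relevant $2\times2$ minors are maximal minors of the configuration. The first proportionality lets us scale $y'$ to $(1,\theta,-\theta,-1)$. The second then gives $\theta^2=-1$. After conjugating if necessary, $y'=y$ and $z'=z$.

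Finally, the counterpart of a vector $z+x$ lies in $\langle z\rangle+E$ but not in $E$. Scale it to $z+x'$ with $x'\in E$. For each $j\in[m]$ there is a $U\subset\Lambda$ with $x_j+\sum_{l\in U}c_l=0$. The same relation holds for $x'_j$, so $x'=x$.
\end{proof}

Let $B_0$ be the matrix of $v_1,\dots,v_n$, with the coordinates $e_1,\dots,e_m$ listed last. Put $a=|\Lambda|+1$ and $g=g_{B_0,a}$.

\begin{proposition}\label{prop:cubic}
If $p\in\Fl_K(n)$ is log-submodular and $e^{-D}g(S)\le|p_S|\le e^Dg(S)$ for all $S$, then $D\ge\kappa m^2/24$, where $\kappa=-\log(N\delta)$.
\end{proposition}

\begin{proof}
The supports of $p$ and $g$ agree. So a presentation of $p$ has the same $a$ and $b=\dim V$, and its columns have the matroid of $v_1,\dots,v_n$. By Lemma~\ref{lem:rigid}, after possibly conjugating $p$, the columns are $\tau_i\psi(v_i)$ for some $\tau_i\in K^*$ and an isomorphism $\psi:V\to K^b$. No set of size $a$ in the support contains any of $e_1,\dots,e_m$. Hence $\psi(E)$ is the subspace on which the first $a$ coordinates vanish. We use $\psi$ to regard $\phi$ and the sections as living in $E$. For $T\subset[m]$, write $e_T=(e_i)_{i\in T}$ and $\phi_T=|\phi(e_T)|$.

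Let $i,j\in[m]\setminus T$ be distinct, and let $\sigma=\sum_{l\in U}c_l\in\Sigma$. We have
\[
z+e_j=\sum_{l\in U}c_l(e_l-h)+\sum_{l\in\Lambda\setminus U}c_le_l-\sigma(e_i-h)+(e_j+\sigma e_i).
\]
The vectors $e_l-h$ ($l\in U$), $e_l$ ($l\in\Lambda\setminus U$) and $e_i-h$ form a basis of $V/E$. Together with $e_T$ and $z+e_j$, they therefore give the section $\langle e_T,e_j+\sigma e_i\rangle$. The coordinate subspaces of $E$ are sections too. By Lemma~\ref{lem:technical}(iii),
\[
\phi_T\,\phi_{Tij}\le N\phi_{Ti}\,|\phi(e_T,e_j)+\sigma\phi(e_T,e_i)|.
\]
If $\phi_{Tj}\le\phi_{Ti}$, we can choose $\sigma$ so that the last factor is at most $\delta\phi_{Ti}$. Then
\begin{equation}\label{eq:concave}
\phi_T\,\phi_{Tij}\le e^{-\kappa}\phi_{Ti}^2 .
\end{equation}

We now name elements of the ground set by their vectors, and put $\tau(S)=\sum_{i\in S}\log|\tau_i|$. Let $S_0=\{h\}\cup\{e_l:l\in\Lambda\}$. For $T\subset[m]$ we have $g(S_0\cup e_T)=1$. By block triangularity,
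\begin{equation}\label{eq:flat}
\log|p_{S_0}|+\log\phi_T+\tau(e_T)=\log|p_{S_0\cup e_T}|\in[-D,D].
\end{equation}
In particular $\phi_T\ne0$. Build a chain $\varnothing=T_0\subset\dots\subset T_m=[m]$ greedily, each time adding an element that maximizes $\phi_{T_{r+1}}$. By \eqref{eq:concave}, the sequence $f(r)=\log\phi_{T_r}$ has second differences at most $-\kappa$. Put $T=T_{m/2}$ and $T'=[m]\setminus T$. Using \eqref{eq:flat}, we get
\[
\kappa m^2/4\le2f(m/2)-f(0)-f(m)\le4D+\tau(e_{T'})-\tau(e_T).
\]

Let $R=\{z+x^s:s\in[m/2]\}$. By the choice of the $x^s$, both $S_0\cup R\cup e_T$ and $S_0\cup R\cup e_{T'}$ are bases of $V$. On bases $S$, the ratio $|p_S|/g(S)$ is a constant multiple of $e^{\tau(S)}$. Comparing these two bases gives $\tau(e_{T'})-\tau(e_T)\le2D$. Thus $\kappa m^2/4\le6D$.
\end{proof}

\begin{proof}[Proof that $d(\cA_n,\cF_n)\ge c_0n^3$]
Let $2D>d(\cA_n,\cF_n)$. By Lemma~\ref{lem:cone}, $g^2$ is a limit of vectors $\lambda_r(A^{(r)}_S)_S$ with $\lambda_r>0$ and $A^{(r)}$ positive definite. Choose log-submodular $p^{(r)}\in\Fl_K(n)$ with $\big|\log|p_S^{(r)}|^2-\log A^{(r)}_S\big|\le2D$ for all $S$. The vectors $\sqrt{\lambda_r}\,p^{(r)}$ are bounded, so a subsequence converges. Its limit satisfies the hypotheses of Proposition~\ref{prop:cubic}. It follows that
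\[
d(\cA_n,\cF_n)\ge m^2(m\log2-2\log n)/12,
\]
and $m>n/20-3$.
\end{proof}

The same configuration shows that Theorem~\ref{thm:anyfield} needs an exponentially large residue field. This quantifies the expectation in \cite[Remark 3.6]{ARVY} that large finite residue fields suffice.

\begin{corollary}
If $\ell\le2^{n/20-3}$ is an odd prime, then condition $(3)$ of Theorem~\ref{thm:anyfield} does not imply condition $(2)$ over $\Q_\ell$.
\end{corollary}

\begin{proof}
The function $\log g$ satisfies (3). Here $N=1$ and $\delta<1$, so $\kappa>0$, and Proposition~\ref{prop:cubic} excludes $D=0$.
\end{proof}

\section{Realizability from consecutive layers}\label{sec:layers}

Let $\cK=\cR$ or $\cC$, and let $J\subset\{0,\dots,n\}$ be an interval. A function $F:2^{[n]}\to\R$ is {\bf realizable on $J$} if some $p\in\Fl_\cK(n)$ has $\nu(p_S)=F(S)$ whenever $|S|\in J$. For $J=\{k,k+1\}$, this says that the homogenization of the two layers lies in $\nu(\Gr_\cK(k+1,n+1))$; see \cite[Section 3]{ARVY}.

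\begin{theorem}\label{thm:layers}
Let $n\ge4$ and $2\le s\le n+1$. The following are equivalent.
\begin{enumerate}
\item Every $F\in\SUB_n$ that is realizable on all intervals of size $s$ lies in $\cT$.
\item $s\ge n-3$.
\end{enumerate}
\end{theorem}

We use the reduction of a subspace $L\subset\cK^n$, which is the image in $\Bbbk^n$ of its vectors of norm at most $1$. Reduction preserves dimensions and inclusions. The bases of the matroid of the reduction are the sets $S$ that maximize $\nu(p_S)$, where $p$ is a Pl\"ucker vector of $L$. The incidence obstruction below is classical; compare the nonrealizable flag matroid on six elements in \cite[Section 5.2]{BEZ}.

\begin{proof}
$(2)\Rightarrow(1)$. Realize the layers $2,\dots,n-2$ by $L_2\subset\dots\subset L_{n-2}$. To construct $L_1$, rescale the coordinates so that $F$ vanishes on singletons. Realizability on $\{1,2\}$ shows that the matroid of maximizers of $F$ on layer $2$ has no loops. Since $\Bbbk$ is infinite, the reduction of $L_2$ contains a vector with no zero coordinate. A lift of this vector spans a suitable $L_1$. The same argument for orthogonal complements gives $L_{n-1}$. The layers $0$ and $n$ impose no condition.

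$(1)\Rightarrow(2)$. Suppose that $s\le n-4$, so $n\ge6$. Let
\[
x=(1,-1,2,-2,3,-3),\qquad x'=(1,-1,2,-2,3,4),
\]
and take powers coordinatewise. Choose complete flags $M_\bullet$ and $M'_\bullet$ in $\Q^6$ with
\[
M_2=\langle1,x^2\rangle,\quad M_3=\langle1,x,x^2\rangle,\qquad M'_3=\langle1,x',x'^2\rangle^\perp,\quad M'_4=\langle1,x'^2\rangle^\perp.
\]
Both $M_3$ and $M'_3$ have the uniform matroid. The sets $12,34,56$ are nonbases of $M_2$. The sets $3456$ and $1256$ are nonbases of $M'_4$, while $1234$ is a basis.

Extend $M_\bullet$ to a flag in $\Q^n$ by adjoining $e_7,\dots,e_n$ one at a time between its third and fourth steps. Let $B$ be a rational matrix whose initial rows span this flag. Let $-G(S)$ be the corank of its submatrix on the rows $[|S|]$ and the columns $S$. For a generic rational matrix $Z$ we have $\nu((B+tZ)([|S|],S))=G(S)$, so $G$ is realizable on $\{0,\dots,n\}$. Define $G'$ from $M'_\bullet$ in the same way.

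The two flags have the same matroids in the layers $3,\dots,n-3$, so $G=G'$ there. Let $F$ equal $G$ on the layers up to $n-3$, and $G'$ on the layers from $3$ on. Every interval of size $s$ lies in one of these two ranges. Subtracting a large multiple of $|S|^2$ makes $F$ submodular and does not affect realizability.

Suppose that $F\in\cT$. Reduce the layers $2$, $3$ and $n-2$ of a realization. The elements $7,\dots,n$ are loops in the first two and coloops in the last. Removing them gives spaces $R_2\subset R_3\subset R_4\subset\Bbbk^6$ with the matroids of $M_2$, $M_3$ and $M'_4$.

Write $\Bbbk^6=(\Bbbk^2)^3$. For each block, $R_2$ contains a nonzero vector vanishing on that block. A nonzero vector of $R_3$ has at most two zero coordinates, so these three vectors are pairwise independent. Scaled to have sum zero, they take the form
\[
(0,\beta,-\gamma),\qquad(-\alpha,0,\gamma),\qquad(\alpha,-\beta,0),\qquad\text{with }\alpha,\beta,\gamma\ne0 .
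\]
The space $R_4$ contains nonzero vectors $(\alpha',0,0)$ and $(0,\beta',0)$. Some nonzero combination of them lies in its hyperplane $R_3$. This combination vanishes on the last block, so it is a multiple of $(\alpha,-\beta,0)$. Hence $(\alpha,0,0)\in R_4$, and then $(0,0,\gamma)\in R_4$. This contradicts the fact that $1234$ is a basis of $R_4$.
\end{proof}

\section{Proof of the technical lemma}\label{sec:proof}

We now prove Lemma~\ref{lem:technical}. Throughout, $p\in\Fl_K(n)$ is nonzero and log-submodular.

\begin{proof}[Existence of a presentation and proof of (i)]
If $S\subset X\subset T$, then $|p_S||p_T|\le|p_X||p_{S\cup(T\setminus X)}|$. So the support of $p$ contains every set lying between two of its members.

Let $a$ and $b$ be the lowest and highest nonzero layers, with subspaces $L_a\subset L_b$. A basis of the matroid of $L_a$ extends to a basis of the matroid of $L_b$. Hence all layers from $a$ to $b$ are nonzero. Choose $B$ whose first $k$ rows span $L_k$ for $a\le k\le b$. Choose $c$ to match layer $a$, and then rescale the rows $a+1,\dots,b$ in turn to match the other layers. This gives a presentation.

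In any presentation, $p_S\ne0$ implies that $S$ is admissible. Conversely, an admissible set contains a basis of $K^b/E$ and is contained in a basis of $K^b$. Both of these lie in the support, and therefore so does $S$.
\end{proof}

Fix a presentation with columns $v_1,\dots,v_n$, and identify $E$ with $K^{b-a}$. For $X\subset[n]$, choose a subset of $X$ indexing a basis of $V_X$, and add a set $R$ indexing a basis of $K^b/(V_X+E)$. We call the resulting set $S$ a {\bf completion} of $X$. It is admissible, and $W_S=W_X$.

If $S$ is admissible of size $k$, then $B([k],S)\ne0$ by (i). So $V_S$ projects isomorphically onto the first $k$ coordinates. It follows that a section $W$ of dimension $l$ projects isomorphically onto the first $l$ coordinates of $E$. For $l\ge1$, let $x(W)$ be the vector of $W$ whose first $l$ coordinates in $E$ are $(0,\dots,0,1)$.

\begin{lemma}\label{lem:square}
In the situation of Lemma~\ref{lem:technical}(iii), put $x=x(\langle Y,y\rangle)$, $x'=x(\langle Y,y'\rangle)$ and $x''=x(\langle Y,y,y'\rangle)$. Then
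\[
x'-x=\chi\,x'',\qquad\text{where}\quad\chi=\frac{\phi(Y)\,\phi(Y,y,y')}{\phi(Y,y)\,\phi(Y,y')}.
\]
\end{lemma}

\begin{proof}
The vector $x'-x$ lies in $\langle Y,y,y'\rangle$, and its first $l+1$ coordinates vanish. So it equals $\chi x''$ for some $\chi$. Write $y\equiv\alpha x$ and $y'\equiv\alpha'x'$ modulo $\langle Y\rangle$. Then
\[
\phi(Y,y)=\alpha\phi(Y),\qquad\phi(Y,y')=\alpha'\phi(Y),\qquad\phi(Y,y,y')=\alpha\alpha'\chi\,\phi(Y).
\]
All four determinants are nonzero, and the formula follows.
\end{proof}

Let $w$ be an ordering of $[n]$. As $X$ runs through the initial segments of $w$, the section $W_X$ grows from $0$ to $E$, gaining at most one dimension at each step. After removing repetitions we obtain a complete flag of $E$. Let $u_w$ be the matrix whose columns are the vectors $x(W)$ for the nonzero members $W$ of this flag. It is lower unitriangular, and its initial columns span the flag.

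\begin{lemma}\label{lem:wall}
Suppose that $w$ and $w'$ differ by an adjacent transposition. Then either $u_{w'}=u_w$, or $u_w^{-1}u_{w'}$ differs from the identity in a single entry, which lies just below the diagonal and has absolute value at most $1$.
\end{lemma}

\begin{proof}
The initial segments agree, except that some $Xi$ is replaced by $Xj$. If $\dim W_{Xij}\le\dim W_X+1$, the two flags coincide. Otherwise, the formula
\[
\dim W_X=\dim V_X+\dim E-\dim(V_X+E)
\]
shows that $v_i,v_j$ are independent modulo $V_X$ and that $V_{Xij}+E=V_X+E$. Hence, if $S$ is a completion of $X$, then $Si$, $Sj$ and $Sij$ are completions of $Xi$, $Xj$ and $Xij$.

Let $Y$ be a basis of $W_S$. Choose $y,y'\in E$ congruent to $v_i,v_j$ modulo $V_S$. The four sections are $\langle Y\rangle$, $\langle Y,y\rangle$, $\langle Y,y'\rangle$ and $\langle Y,y,y'\rangle$. Compute minors in a basis of $V_S$ consisting of $a$ vectors followed by $Y$. Block triangularity shows that $(p_S,p_{Si},p_{Sj},p_{Sij})$ is proportional, up to signs, to $(\phi(Y),\phi(Y,y),\phi(Y,y'),\phi(Y,y,y'))$. By Lemma~\ref{lem:square}, $u_{w'}$ is obtained from $u_w$ by adding $\chi$ times a column to the preceding column, and
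\[
|\chi|=\frac{|p_S|\,|p_{Sij}|}{|p_{Si}|\,|p_{Sj}|}\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\mathrm{id}$ be the usual ordering, and put $Q=\diag(I_a,u_{\mathrm{id}}^{-1})$. If $a=0$ and $B$ is upper triangular with nonzero diagonal, then $u_{\mathrm{id}}=I$, so $Q=I$. In general, replacing $B$ by $QB$ preserves the minors $B([k],S)$ and replaces $u_w$ by $u_{\mathrm{id}}^{-1}u_w$. We may therefore assume that $u_{\mathrm{id}}=I$.

If $S$ is not admissible, then $p_S=0$ and $g_{B,a}(S)=0$. Let $S$ be admissible of size $k$. Some ordering $w$ beginning with $S$ is reached from $\mathrm{id}$ by at most $k(n-k)$ adjacent transpositions. The first $k-a$ columns of $u_w$ span $W_S$. Extending them to a basis of $V_S$ gives
\[
B([a]\cup(a+T),S)=B([k],S)\,u_w(T,[k-a])\qquad\text{for }T\subset[b-a],\ |T|=k-a .
\]
So $|c|\,g_{B,a}(S)/|p_S|$ is the norm of a column of the matrix $\bigwedge^{k-a}u_w$. This column has an entry equal to $1$, which gives the lower bound.

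By Lemma~\ref{lem:wall}, $u_w$ is a product of at most $k(n-k)$ elementary matrices with off-diagonal entry $|\chi|\le1$. Each has operator norm at most $\rho$ on every exterior power. In the nonarchimedean case, this holds because its entries are integral. Over $\R$ or $\C$, its singular values are $\sigma,1,\dots,1,\sigma^{-1}$ with $\sigma-\sigma^{-1}=|\chi|$, so $\sigma\le\rho$. This gives the upper bound.
\end{proof}

\begin{proof}[Proof of (iii)]
Choose orderings $w$ and $w'$ whose flags contain $\langle Y,y\rangle$ and $\langle Y,y'\rangle$ respectively. The number $\chi$ of Lemma~\ref{lem:square} is the difference of the $(l+2,l+1)$ entries of $u_{w'}$ and $u_w$. The two orderings are joined by at most $\binom n2$ adjacent transpositions. Entries just below the diagonal add when lower unitriangular matrices are multiplied. So by Lemma~\ref{lem:wall}, $\chi$ is a sum of at most $\binom n2$ terms of absolute value at most $1$. Hence $|\chi|\le N$.
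\end{proof}

\end{document}
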